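\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Optimal Consistent Digital Parabolas in $\mathbb{Z}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Line segments can be drawn on the $n\times n$ grid with error $O(\log n)$ so that any two have a connected intersection. Chun, Kikuchi and Tokuyama~\cite{CKT} extended this theory to certain families of curves that pairwise cross once, and left open how to treat the set of all axis-parallel parabolas. We show that all axis-parallel parabolas can be drawn as grid paths with error $O(\log n)$ so that any two meet in at most two connected components. There is no restriction on slope or curvature. We also prove that every such system has error $\Omega(\log n)$, so the optimal error is $\Theta(\log n)$. For polynomials of any fixed degree $k$ and bounded slope, we obtain error $O(\log n)$ with at most $k$ components.
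\end{abstract}

\section{Introduction}

Two distinct parabolas with vertical axes have at most two points in common. This paper determines how accurately parabolas can be drawn on a grid if the drawings are to keep this property. A \textit{grid path} is a simple path in the unit grid graph on $\mathbb{Z}^2$, regarded as a polygonal curve. We identify a polynomial with its graph. To every real polynomial $P$ of degree at most two we wish to assign a grid path $\dig(P)$ with the following properties.

\begin{description}
\item $(P1)$ \textit{Graph property:} For every integer $x$, the path $\dig(P)$ has exactly one edge between the columns $x$ and $x+1$.
\item $(P2)$ \textit{Intersection property:} For all $P$ and $Q$, the set $\dig(P)\cap\dig(Q)$ has at most two connected components.
\end{description}

We call such an assignment a system of \textit{consistent digital parabolas} (CDP). It has \textit{error} at most $H$ on the $n\times n$ grid if, for every $P$, each point of $\dig(P)$ in $[0,n]^2$ is within distance $H$ of $P$, and each point of $P$ in $[0,n]^2$ is within distance $H$ of $\dig(P)$. The system may depend on $n$.

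Rounding the values of $P$ does not give a CDP. Already the roundings of $x/3$ and $(x+1)/3$ separate and rejoin in every third column. The same can happen wherever two parabolas are nearly tangent.

\textbf{Previous Works.}
Luby~\cite{Luby} and Chun et al.~\cite{CKNT} studied consistent digital rays from a fixed origin, for which the optimal error is $\Theta(\log n)$. Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS} derived a consistent system of all line segments from any total order on $\mathbb{Z}$, and obtained error $O(\log n)$; see also~\cite{Luby}. The lower bound for rays relies on the requirement that the ray to every grid point can be prolonged. Without it, constant error is possible~\cite{CKST,GZ}, so that bound does not apply to CDPs.

The closest work is that of Chun, Kikuchi and Tokuyama~\cite{CKT}. They digitize ``diffused'' families of curved rays from the origin, such as the curves $y=ax^2$, with error $O(\sqrt{n\log n})$. Tokuyama and Yoshimura~\cite{TY} improved this to $O(\log^{1.5}n)$. In~\cite{CKT}, such families are also combined into digital pseudoline arrangements. These results concern curves that cross at most once, and the three-parameter family of all axis-parallel parabolas was left open. Properties (P1) and (P2) are our formalization of that problem. We know of no earlier nontrivial bound for it.

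\textbf{Our Contributions.}
We construct a CDP with error $O(\log n)$ (Theorem~\ref{thm:upper}), and we prove that every CDP has error $\Omega(\log n)$ (Theorem~\ref{thm:lower}). The construction is deterministic. It starts from a coarse polygon and cuts corners repeatedly, rounding each new vertex by a rule that cannot create an intersection. A simpler form of it handles polynomials of degree $k$ with bounded slope (Theorem~\ref{thm:degree}). We make no attempt to optimize constants.

\textbf{Motivation and Related Works.}
Algorithms for envelopes and arrangements of curves rely on a bound for the number of pairwise intersections, and a CDP provides such a bound on the grid. Snap rounding of B\'ezier curves~\cite{EKW} has a related aim. It takes a finite arrangement and returns curves with integer control points, whereas a CDP fixes a grid path for every curve in advance.

Over the reals, the corner cutting that we use is Chaikin's algorithm~\cite{Chaikin}, in the form of knot insertion for quadratic splines~\cite{Boehm}. That corner cutting does not increase the number of sign changes is the classical variation diminishing argument~\cite{LR}. Our lower bound follows the growth of oscillation from one scale to the next, an idea from Schmidt's theorem on irregularities of distribution~\cite{Schmidt}, and combines it with a telescoping sum of entropies.

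\section{Preliminaries}

Distances are in the maximum norm, logarithms are to base two, and $n$ is large. A power of two may have a negative exponent. We write $\lfloor y\rfloor_w=w\lfloor y/w\rfloor$.

We will describe curves by sequences of heights. For a finite or infinite real sequence $d$, let $Z(d)$ be the number of components of the zero set of its piecewise linear interpolant. Thus $Z(d)$ counts the maximal runs of zeros together with the pairs of adjacent terms of opposite sign. A sequence is a \textit{valley} if it is first nonincreasing and then nondecreasing, where either part may be empty. A valley has $Z\le2$. A \textit{cut} of a sequence first inserts new terms, so that the sequence is monotone from each old term to the next, and then deletes some terms.

\begin{lemma}\label{lem:cut}
A cut does not increase $Z$. It preserves being nonincreasing, being nondecreasing, and being a valley.
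\end{lemma}

\begin{proof}
The second statement is immediate, and the insertions do not change $Z$. Each zero run or sign change of a subsequence gives a zero of the interpolant of the full sequence. Two different ones are separated by a nonzero term, so they give different components.
\end{proof}

To turn sequences into grid paths we use the segments of Christ et al. Fix a total order $\prec$ on $\mathbb{Z}$. Let $q=p+(k,l)$ with $k,l\ge0$, and consider the $k+l$ consecutive integers starting at $p^x+p^y$. The \textit{digital segment} from $p$ to $q$ moves right at $(x,y)$ if $x+y$ is among the $k$ smallest of these under $\prec$, and moves up otherwise. Segments of negative slope are obtained by reflection. It is proved in~\cite[Section~2]{CPS} that, for every order, the intersection of two digital segments is connected or empty. We use the van der Corput order: $i\prec j$ if $i$ has digit $0$ at the lowest position where the $2$-adic expansions of $i$ and $j$ differ. We need a form of the usual error estimate that does not depend on $l$.

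\begin{lemma}\label{lem:segment}
A digital segment with $k$ horizontal edges stays within distance $2\log(k+1)+4$ of the Euclidean segment with the same endpoints.
\end{lemma}

\begin{proof}
Let it have $L>k$ edges, and let $j$ be the $(k+1)$st smallest integer of its interval. The set $\{i:i\prec j\}$ is a disjoint union of residue classes. There is one class modulo $2^{m+1}$ for each position $m$ at which $j$ has digit $1$, and its elements are congruent to $j$ modulo $2^m$. A class with $2^m\ge L$ misses the interval. A class with $2^{m+1}\le L/(k+1)$ would have more than $k$ elements in the interval, so it does not occur. At most $\log(k+1)+2$ classes remain. For each of them, the number of its elements among the first $l$ integers of the interval differs by less than $2$ from $l/L$ times its number in the whole interval. Adding over the classes proves the lemma.
\end{proof}

Steep segments can touch even if one lies far above the other. We prevent this by using coarser heights at steeper places. A sequence $f$ is \textit{$\gamma$-coarse} if, for every $t$, both $f_{t-1}$ and $f_t$ are integer multiples of a power of two $v_t\ge\gamma\max(1,|f_t-f_{t-1}|)$. Given $\gamma>0$, fix a power of two $K\ge2$ with $K\gamma>6e$, where $e=2\log K+4$. The \textit{drawing} $\pi(f)$ consists of the digital segments from $(Kt,Kf_{t-1})$ to $(Kt+K-1,Kf_t)$, joined by horizontal edges. We call the columns $Kt,\dots,Kt+K-1$ \textit{strip $t$}.

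\begin{lemma}\label{lem:draw}
If $f$ and $g$ are $\gamma$-coarse, then $\pi(f)\cap\pi(g)$ has at most $Z(f-g)$ components.
\end{lemma}

\begin{proof}
Suppose that $f-g$ has the same nonzero sign at $t-1$ and $t$. Let $s$ be the smaller of $|f_t-f_{t-1}|$ and $|g_t-g_{t-1}|$. The two Euclidean segments in strip $t$ have vertical distance at least $K\gamma\max(1,s)$ everywhere, and the flatter one has absolute slope at most $2s$. If the digital segments met, then by Lemma~\ref{lem:segment} this vertical distance would somewhere be at most $2e(1+2s)\le6e\max(1,s)$. So they are disjoint.

In every other strip the intersection is connected or empty. If $f_t=g_t$, the intersections in strips $t$ and $t+1$ are joined by a common edge. Hence each component of the zero set accounts for at most one component of the intersection.
\end{proof}

\section{A Construction of CDPs in $\mathbb{Z}^2$}

Until the proof of Theorem~\ref{thm:upper}, a parabola is a polynomial $P(x)=y_P+a(x-x_P)^2$ with $a\ne0$ and \textit{axis} $x_P\in4\mathbb{Z}$. We will give each parabola a coarse sequence $f^P$ so that $Z(f^P-f^Q)\le2$. There are two different arguments. If the axes differ, the slopes of $P$ and $Q$ differ enough to make $f^P-f^Q$ or its negative a valley. If the axes agree, the initial rounding allows only one meeting on each side. Afterwards we correct the tips of very narrow parabolas.

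Let $\alpha$ be the power of two with $\alpha\le|a|<2\alpha$. The \textit{type} of $P$ consists of $\alpha$ and the sign of $a$. We call $P$ \textit{sharp} if $\alpha>1$. Put
\[
\eta=2^{-23},\qquad D(x)=\max(1,\,1/\alpha,\,|x-x_P|),\qquad \tau(x)=\alpha D(x).
\]
We add the subscript $P$ when several parabolas are present. The function $\tau\ge1$ measures the slope:
\begin{equation}\label{eq:tau}
\max(1,|P'(x)|)\le4\tau(x),\qquad \tau(t)\le\max(1,|P'(t)|).
\end{equation}
The first inequality holds for all $x$. The second holds for all integers $t$, except for $t=x_P$ when $P$ is sharp.

The \textit{initial cells} are the maximal closed dyadic intervals $I$ with $1\le|I|\le\min_I D$. They tile the line. As $D$ is $1$-Lipschitz and the parent of $I$ violates the upper bound,
\begin{equation}\label{eq:cells}
D(x)/4<|I|\le D(x)\qquad(x\in I).
\end{equation}
In particular, adjacent cells differ in length by a factor of at most two. Endpoints of cells are called \textit{knots}. A \textit{polygon} has one vertex, of height $h(I)$, over the midpoint $m_I$ of each cell $I$. Its \textit{edge at a knot $t$} joins the vertices of the two cells adjacent to $t$, and we write $s(t)$ for its slope. The \textit{exact polygon} has heights $b(I)=P(m_I)-a|I|^2/4$. For any choice of cells, its edge at $t$ lies on the tangent of $P$ at $t$.

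We now define the \textit{initial polygon} for $a>0$. For $a<0$ we take the negative of the initial polygon of $-P$. Let $I_0$ be the initial cell containing $[x_P,x_P+1]$, and put $h(I_0)=\lfloor b(I_0)\rfloor_{\eta\alpha|I_0|}$. Proceed away from $I_0$ in both directions. When passing from a cell $I$ to a cell $J$ across a knot $t$, put
\begin{equation}\label{eq:init}
h(J)=\lfloor h(I)\rfloor_w+\Big\lfloor\,\lfloor a\rfloor_\delta\,|t-x_P|\,(|I|+|J|)\Big\rfloor_w .
\end{equation}
Here $w=\eta\alpha|J|$, and $\delta$ is the least power of two with $\delta\ge\eta\alpha/|t-x_P|$. If $t=x_P$, the second term is $0$.

We have $b(J)-b(I)=a|t-x_P|(|I|+|J|)$, and the three roundings in~\eqref{eq:init} lose at most $4\eta\alpha(|I|+|J|)$ in total. Also $|m_J-m_{I_0}|\le3D(x)$ and $|I_0|\le D(x)$ for $x\in J$. So the initial polygon satisfies
\begin{equation}\label{eq:initerr}
|s(t)-P'(t)|\le8\eta\alpha,\qquad |h(J)-b(J)|\le25\eta\tau(x)\quad(x\in J).
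\end{equation}

Next we need a rule for choosing points along an edge. Let the edge have width $L\in\frac12\mathbb{Z}$, left height $h$, rise $c$, and slope $s=c/L$. Let $u$ be $\eta$ times the largest power of two not exceeding $\max(1,|s|/12)$. Then
\begin{equation}\label{eq:block}
\eta\max(1,|s|)/24\le u\le\eta\max(1,|s|).
\end{equation}
For $c\ge0$, divide $[0,c]$ into blocks of length $u$, the last possibly shorter, and deal them cyclically into twelve piles. For $r=0,\dots,12$, let $\varphi_r(c)$ be the total length in the first $r$ piles. Put $\varphi_r(-c)=-\varphi_r(c)$. The \textit{rounded height} of the edge at the fraction $r/12$ of its width is $h+\varphi_r(c)$. For fixed $L$, this rule has three properties.

\begin{description}
\item $(R1)$ Each difference $\varphi_{r+1}(c)-\varphi_r(c)$ is nondecreasing in $c$.
\item $(R2)$ $|\varphi_r(c)-rc/12|\le3u$.
\item $(R3)$ If $v\le u$ is a power of two and $c\in v\mathbb{Z}$, then $\varphi_r(c)\in v\mathbb{Z}$.
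\end{description}

Property (R1) is clear as long as $u$ stays constant. The block length changes at $c=12L\cdot2^j$, $j\ge1$. There the number of blocks is a multiple of twelve for both lengths, so the piles do not jump. The deviation in (R2) is at most $ur(12-r)/12$, and (R3) is immediate.

We refine the initial polygon in \textit{rounds} $\ell=\dots,8,4,2$. Round $\ell$ halves every cell of length $\ell$. Each half receives the rounded height of the old edge over its midpoint. The neighbors of a halved cell have length $\ell$ or $\ell/2$, so only the fractions $3/12$, $4/12$, $8/12$ and $9/12$ occur. The new edge at an old knot depends only on the old edge at that knot, and it changes only when an adjacent cell is halved. Hence only finitely many rounds affect any bounded region, and the process is well defined.

\textit{Stage $\lambda$}, for $\lambda=1,2,4,\dots$, is the polygon after all rounds $\ell>\lambda$. At stage $1$ all cells have unit length, and $f^P_t$ is the height of the cell $[t,t+1]$.

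\begin{lemma}\label{lem:round}
Let $U$ be a closed interval between two knots, and suppose that at some stage two polygons have the same cells meeting $U$. Then each later round performs a cut on the sequence of their height differences over the cells meeting $U$.
\end{lemma}

\begin{proof}
For two edges at the same knot, the difference $h-h'+\varphi_r(c)-\varphi_r(c')$ is monotone in $r$ by (R1). For $r=0$ and $r=12$ it equals the old differences. The round inserts some of these values and deletes the terms belonging to the halved cells.
\end{proof}

Before comparing two parabolas, we estimate the effect of the rounds on a single one.

\begin{lemma}\label{lem:acc}
The following statements hold with absolute constants.
\begin{enumerate}
\item[(i)] At stage $\lambda$, every knot $t$ with $D(t)\ge\lambda$ satisfies $|s(t)-P'(t)|\le250\eta\tau(t)/\lambda$.
\item[(ii)] $|f^P_t-P(t)|=O(\tau(t)\log(2D(t)))$ for all integers $t$.
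\item[(iii)] The sequence $f^P$ is $2^{-11}\eta$-coarse.
\item[(iv)] If $a>0$, then $f^P$ is a valley.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an initial cell $C$ and consider only the edges at knots in $C$. Put $T=4\alpha|C|$. On $C$ we have $\tau<T\le4\tau$ and $|P'|\le4T$. Let $E$ be the largest value of $|s(t)-P'(t)|$ over these edges. As long as $E\le T$, we have $u\le5\eta T$ by~\eqref{eq:block}. So a rounded height is within $15\eta T$ of the old edge.

Without rounding, a round would keep the slope at each old knot. It would give each new knot the average of the slopes at the two neighboring knots, and $P'$ obeys the same averaging rule. An edge changed or created in round $\ell$ has width $\ell/2$. Therefore this round increases $E$ by at most $60\eta T/\ell$. By induction from~\eqref{eq:initerr}, at stage $\lambda$ we have
\[
E\le8\eta\alpha+60\eta T/\lambda\le T .
\]
This gives (i), because $\alpha\le\tau(t)/\lambda$ when $D(t)\ge\lambda$.

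Refining the exact polygon without rounding gives the exact polygon. So each new height error is a convex combination of two old ones, plus at most $15\eta T$ in absolute value. At most $\log(2|C|)$ rounds affect our edges. Together with~\eqref{eq:initerr} and $b([t,t+1])=P(t)+P'(t)/2$, this proves (ii).

For (iii), let $v=2^{-8}\eta T$. The initial heights of $C$ and its two neighbors are multiples of $\eta T/8$, hence of $v$. If $P$ is sharp, both cells at $x_P$ have unit length, so the edge there is never used in a round. At every other knot,~\eqref{eq:tau} and $E\le250\eta\tau(t)$ give $\max(1,|s(t)|)\ge\tau(t)/2\ge T/8$. Hence $u\ge v$ by~\eqref{eq:block}, and all heights remain multiples of $v$ by (R3). Since $\max(1,|s(t)|)\le5T$, this proves (iii).

Finally, $|P'(t)|\ge2\alpha$ at every knot $t\ne x_P$. By~\eqref{eq:initerr}, the initial heights form a valley when $a>0$. Statement (iv) follows from Lemmas~\ref{lem:cut} and~\ref{lem:round}, with the zero polygon as the second polygon.
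\end{proof}

We first compare parabolas with a common axis.

\begin{lemma}\label{lem:same}
If $P$ and $Q$ have the same axis and the same type, then $Z(f^P-f^Q)\le2$. If they are sharp, then the parts $t\le x_P$ and $t\ge x_P$ of this sequence each have $Z\le1$.
\end{lemma}

\begin{proof}
We may assume $a_P\ge a_Q>0$. The initial cells are the same. Read the initial differences $h_P-h_Q$ from $I_0$ outward in one direction. Since $\delta|t-x_P|(|I|+|J|)\ge w$, the second terms in~\eqref{eq:init} differ at a knot $t\ne x_P$ exactly when $\lfloor a_P\rfloor_\delta>\lfloor a_Q\rfloor_\delta$. The powers of two $\delta$ are nonincreasing. So once this happens, it happens at all later knots.

While the second terms agree, a nonzero difference keeps its sign or becomes zero, and a zero difference stays zero. Once they differ, a nonnegative difference is followed by a positive one. The sequence therefore consists of terms of one sign, then zeros, then positive terms, where any part may be empty. So it has $Z\le1$, and the whole initial sequence has $Z\le2$. Lemmas~\ref{lem:cut} and~\ref{lem:round} preserve this bound. For sharp parabolas the cell $I_0=[x_P,x_P+1]$ is never halved, so they also apply to each side separately.
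\end{proof}

Parabolas with different axes may have different initial cells. Near any given point, however, their cells agree at a stage where the rounding errors are still small.

\begin{lemma}\label{lem:diff}
If $x_P\ne x_Q$, then $f^P-f^Q$ or its negative is a valley. In particular, $Z(f^P-f^Q)\le2$.
\end{lemma}

\begin{proof}
In this proof put $D=\min(D_P,D_Q)$, $A=\max(\alpha_P,\alpha_Q)$, $\Delta=P'-Q'$ and $\varepsilon=4000\eta$. Call an integer $t$ \textit{doubtful} if $|\Delta(t)|\le\varepsilon(\tau_P(t)+\tau_Q(t))/D(t)$. We claim that if $t$ is doubtful, then $a_P\ne a_Q$ and the zero $x^*$ of $\Delta$ satisfies
\begin{equation}\label{eq:doubt}
|t-x^*|\le16\varepsilon D(t).
\end{equation}

Evaluate all functions at $t$, and suppose by symmetry that $\tau_P\ge\tau_Q$. If $D=D_P$, then $\tau_P/D\le A$. Otherwise $D=D_Q$ and $D_P>1$, so $t$ is not the exception in~\eqref{eq:tau} for $P$. Then
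\[
\tau_P\le\max(1,|Q'|)+|\Delta|\le4\tau_Q+2\varepsilon\tau_P,
\]
which gives $\tau_P/D\le8\tau_Q/D_Q\le8A$. In both cases $|\Delta|\le16\varepsilon A$. It now suffices to show that $|a_P-a_Q|D\ge A/2$. This is clear if $|a_P|$ or $|a_Q|$ is less than $A/2$. If not, the identity
\[
\Delta(t)/2=(a_P-a_Q)(t-x_P)+a_Q(x_Q-x_P)
\]
gives $|a_P-a_Q|\,|t-x_P|\ge2A-8\varepsilon A$. The same bound holds with $|t-x_Q|$, and $D\ge\min(|t-x_P|,|t-x_Q|)$. This proves the claim.

Now assume $a_P>a_Q$. Tile the line by the maximal dyadic intervals $V$ with $1\le|V|\le\min_VD$. These tiles satisfy~\eqref{eq:cells} for the present $D$. Let $z$ be a tile endpoint nearest to $x^*$. The two tiles at $z$ together form the \textit{central piece}, and each other tile is a piece by itself. For a piece $U$ with shortest tile $V$, put $\lambda=\max(1,|V|/2)$. Then $\lambda\le D<16\lambda$ on $U$. By~\eqref{eq:cells}, every initial cell of $P$ or $Q$ meeting $U$ is longer than $|V|/4$, so its length is at least $\lambda$. Hence at stage $\lambda$ both polygons have the same cells meeting $U$, all of length $\lambda$.

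By Lemma~\ref{lem:acc}(i), at this stage $s_P(t)-s_Q(t)$ has the sign of $\Delta(t)$ at each knot $t\in U$ that is not doubtful. By~\eqref{eq:doubt}, a doubtful knot has $|t-x^*|<256\varepsilon\lambda<\lambda/4$. So the central piece has at most one doubtful knot, and its height differences form a valley.

Any other piece $V$ is separated from $z$ by a neighboring tile of length at least $|V|/2$. By the choice of $z$, its distance from $x^*$ is at least $|V|/4\ge\lambda/4$, so it has no doubtful knot. Its height differences decrease if it lies left of $z$, and increase if it lies right of $z$. Lemmas~\ref{lem:cut} and~\ref{lem:round} carry these shapes, in their weak form, to stage $1$. Thus $f^P-f^Q$ is a valley.

The case $a_P<a_Q$ is symmetric. If $a_P=a_Q$, then $\Delta$ is a nonzero constant and no integer is doubtful. The same argument, with every tile as a piece, shows that $f^P-f^Q$ is monotone.
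\end{proof}

From now on $K$ is the constant belonging to $\gamma=2^{-11}\eta$. One defect remains in the drawings. If $P$ is sharp and $a>0$, then $f^P_{x_P-1}=f^P_{x_P}=\lfloor y_P\rfloor_{\eta\alpha}$, which can be far below the true vertex. By Lemma~\ref{lem:acc}(i), every other final edge has the sign of $P'$, and those at $x_P\pm1$ have absolute slope greater than $\alpha$. So the part of $\pi(f^P)$ below the height $Ky_P$ is empty or a single arc in the three strips $x_P-1,x_P,x_P+1$. We \textit{clip} the drawing by replacing this arc with its horizontal chord. Sharp parabolas with $a<0$ are clipped symmetrically, and the other parabolas are not clipped. Let $\Gamma_P$ be the resulting curve.

Let $\Lambda$ be an integer that is a sufficiently large constant multiple of $\lceil\log n\rceil$. A family of parabolas is \textit{admissible} if
\begin{itemize}
\item every member has $\alpha\ge n^{-2}$;
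\item members with the same axis have the same type; and
\item $y_P$ is an even multiple of $\Lambda$ if $P$ is sharp, and an odd multiple otherwise.
\end{itemize}
For members of such a family, $\Gamma_P$ is a grid path satisfying (P1).

\begin{lemma}\label{lem:clip}
If $P$ and $Q$ belong to an admissible family, then $\Gamma_P\cap\Gamma_Q$ has at most two components.
\end{lemma}

\begin{proof}
Before clipping, this follows from Lemmas~\ref{lem:draw}, \ref{lem:same} and~\ref{lem:diff}. So we may assume that $P$ is sharp with $a_P>0$. Put $Y=Ky_P$.

Suppose first that $x_P\ne x_Q$. We claim that, in the three strips around $x_P$, the drawing of $Q$ is monotone or avoids the row $Y$. At these three knots $Q'$ has a constant nonzero sign. If the drawing is not monotone, then $s_Q(t)Q'(t)<0$ at one of them. By Lemma~\ref{lem:acc}(i) and~\eqref{eq:tau}, this forces $\tau_Q(t)=1$. So $Q$ is not sharp, and $D_Q(t)=D_Q(x_Q)\le n^2$. Say $a_Q>0$, the other case being symmetric. As $f^Q$ is a valley, the edge of the wrong sign implies $f^Q_t\le f^Q_{x_Q}$. Since $Q(t)\ge y_Q$, Lemma~\ref{lem:acc}(ii) gives $|f^Q_t-y_Q|=O(\log n)$. The three edges have slope $O(1)$, while $|y_P-y_Q|\ge\Lambda$. This proves the claim. Clipping $Q$ does not affect these strips.

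We now show that clipping $P$ does not increase the number of components. Let the removed arc have endpoints $p$ and $p'$. By the claim, no component contains the whole arc, so removing its interior splits no component. The path of $Q$ meets the chord in a connected set. If this set is empty or contains $p$ or $p'$, no new component arises. Otherwise one new component arises. But then the monotone path of $Q$ leaves the chord downward, so it meets the removed arc. That old component contains neither $p$ nor $p'$, and so it disappears. If $Q$ is also sharp, we repeat the argument with the roles exchanged.

Now suppose that $x_P=x_Q$. Both parabolas are sharp, and we may assume $y_P\ge y_Q$. Divide the paths into halves at the middle of the edge between strips $x_P$ and $x_P+1$. By Lemmas~\ref{lem:draw} and~\ref{lem:same}, corresponding unclipped halves have at most one common component. We show the same for the clipped right halves; the left halves are symmetric. Both unclipped right halves are nondecreasing, and that of $Q$ starts weakly below that of $P$. Let $p$ and $q$ be the first points of height $Y$ on the halves of $P$ and $Q$. If $y_P=y_Q$, choose the names so that $q$ is not to the right of $p$.

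If $q$ is strictly left of $p$, the unclipped halves meet below the row $Y$. Their common component cannot reach $p$, since it would arrive from below and we would have $q=p$. Hence the clipped halves meet only in the row $Y$. Each meets this row in an interval, so their intersection is connected.

Otherwise, the intersection of the clipped halves is the part of the old component from $p$ onward, together with the common chord if $y_P=y_Q$. In the latter case $p=q$, so the chord is attached to that component.
\end{proof}

It remains to bound the error. Where the vertical error is large, the parabola is correspondingly steep.

\begin{lemma}\label{lem:dist}
Every point $(x,y)$ of either of the curves $P$ and $K^{-1}\Gamma_P$ is within distance $O(\log(2D(x)))$ of the other.
\end{lemma}

\begin{proof}
Assume $a>0$. Put $\rho=\max(1,1/\alpha)$ and $r=|x-x_P|$. By Lemma~\ref{lem:acc}(ii), each point $(x,y)$ of the path satisfies $|y-P(x)|\le\kappa(x)\tau(x)$, where $\kappa(x)$ is a constant multiple of $\log(2D(x))$. Clipping preserves this bound. For $r\ge\rho$ it gives
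\begin{equation}\label{eq:horiz}
|(y-y_P)/a-r^2|\le\kappa(x)\,r .
\end{equation}
If $y\ge y_P$, then $P$ takes the value $y$ within horizontal distance $\kappa(x)$, on the same side of the axis. If $y<y_P$, then $P$ is not sharp and $r\le\kappa(x)$. So $r$, $\tau(x)$ and $|y-P(x)|$ are all $O(1)$.

Now let $r\le\rho$. If $P$ is not sharp, then $\tau(x)=1$ and the vertical distance is at most $\kappa(x)$. If $P$ is sharp, then $0\le y-y_P=O(a)$ and the horizontal distance is $O(1)$.

Conversely, let $(x,y)$ lie on $P$. Let $(x_1,y_1)$ be a point of the path with $|x_1-x_P|=\rho$, on the same side of the axis. If $y\ge y_1$, the path reaches the height $y$ at some abscissa $x'$ at or beyond $x_1$. Then~\eqref{eq:horiz} gives $|x-x'|\le\kappa(x')$, which implies $|x-x'|=O(\log(2D(x)))$.

Suppose that $y<y_1$. If $P$ is sharp, then $r=O(1)$, and the path takes the height $y$ between $x_P$ and $x_1$. If $P$ is not sharp, then $y<P(x_1)+\kappa(x_1)$, and $|P'|\ge2$ beyond $x_1$. So $(x,y)$ is within $\kappa(x_1)$ of a point of $P$ with $r\le\rho$, and that point is within $\kappa(x_1)\le\kappa(x)$ of the path.
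\end{proof}

Lemmas~\ref{lem:clip} and~\ref{lem:dist} yield the upper bound, once every polynomial has been moved into an admissible family.

\begin{theorem}\label{thm:upper}
There is a CDP with error $O(\log n)$ on the $n\times n$ grid.
\end{theorem}

\begin{proof}
Let $P=ax^2+bx+c$ be arbitrary. We first arrange that $M=\max(|a|,|b|)\le n^3$. Suppose $M>n^3$. Let $y_1$ be the point of $[-2n,2n]$ nearest to the extreme value of $P$, or let $y_1=0$ if $a=0$. Put $\tilde P=y_1+(n^3/M)(P-y_1)$. On each monotone branch, $P$ and $\tilde P$ attain the same values $y\in[-2n,2n]$. Let $x$ and $\tilde x$ be the abscissae at which they attain such a value. Between $x$ and $\tilde x$, the polynomial $\tilde P$ lies between $y_1$ and $y$. If one of $x,\tilde x$ is in $[-2n,2n]$ and $|x-\tilde x|>1$, then $|\tilde P|\le2n$ on a unit subinterval of $[-2n-1,2n+1]$. This forces the coefficients of $x^2$ and $x$ in $\tilde P$ to be $O(n^2)$, a contradiction. So every point of either graph in $[-2n,2n]^2$ is within distance $1$ of the other, and we replace $P$ by $\tilde P$.

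Next, if $|a|<n^{-2}$, we replace $a$ by $n^{-2}$. This changes $P$ by $O(1)$ on $[-2n,2n]$. Now $n^{-2}\le|a|\le n^3$, and the axis is within $n^5$ of the origin.

The rescaled parabolas $P(Kx)/K$ have $N=O(\log n)$ types, which we number from $1$ to $N$. Translate each rescaled parabola of type $i$ so that its axis is congruent to $4i$ modulo $4N$ and its vertex height is a multiple of $\Lambda$ of the required parity. A translation by $O(\log n)$ suffices. The resulting parabolas $P^*$ form an admissible family, and we define $\dig(P)=\Gamma_{P^*}$. Property (P1) holds by construction and (P2) by Lemma~\ref{lem:clip}. Since $D_{P^*}(x)\le n^{O(1)}$ for $|x|\le2n$, Lemma~\ref{lem:dist} bounds the error by $O(\log n)$.
\end{proof}

\section{A Matching Lower Bound for CDPs}

Fix a CDP with error at most $H$ on the $n\times n$ grid. To prove $H=\Omega(\log n)$, we may assume that $1\le H\le\log n$ and that $8$ divides $n$. We consider a family of parabolas through one point. The crossing there uses up one of the two permitted components, so elsewhere the paths are determined by their endpoints. This forces many different slopes to share the same piece of path, which costs a constant amount of error per scale on average.

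Put $\mu=6000H/n$, and let $\mathcal F$ consist of the polynomials
\[
P(t)=\frac n2+\frac1{10}\Big(t-\frac n4\Big)\Big(\beta_1+\frac{\beta_2t}{n}\Big),\qquad \beta_1,\beta_2\in[0,1]\cap\mu\mathbb{Z}.
\]
They satisfy $|P-n/2|\le0.15n$ on $[0,n]$ and $|P'|\le1$ on $[-n,2n]$. So over $[0,n]$ their digital paths cannot leave the square $[0,n]^2$. Let $F_P(t)$ be the height of the edge of $\dig(P)$ between the columns $t$ and $t+1$. Then $|F_P(t)-P(t)|\le2H$ for all integers $0\le t<n$.

\begin{lemma}\label{lem:determined}
Let $P,Q\in\mathcal F$. If $F_P$ and $F_Q$ agree at integers $x$ and $x'$ with $n/2\le x<x'<n$, then they agree at all integers in between.
\end{lemma}

\begin{proof}
Let $P\ne Q$, and write $(P-Q)(t)=(t-n/4)L(t)/10$ with $L$ affine. From $|P(x)-Q(x)|\le4H$ we get $|L(x)|\le160H/n$. A constant $L$ would have absolute value at least $\mu$. So $L$ has absolute slope at least $\mu/n$. On $[0,3n/8]$ it therefore has constant sign and absolute value at least $\mu/16$. Thus $P-Q$ has opposite signs at $n/8$ and $3n/8$, with absolute value at least $\mu n/1280>4H$. The digital paths cross between these abscissae and are apart at $3n/8+1/2$. A disagreement between $x$ and $x'$ would give two further components, contradicting (P2).
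\end{proof}

Put $J=\lfloor(\log n)/3\rfloor$ and $m=\lceil\log H\rceil$. Choose $P\in\mathcal F$ uniformly at random. For a fixed integer $x\in[n/2,3n/4]$, define
\[
S=P'(x),\qquad S_j=\lfloor2^jS\rfloor,\qquad Y=F_P(x),\qquad W_j=F_P(x+2^j)-F_P(x).
\]
We write $\Ent$ for Shannon entropy. The next lemma says that, on average over the scales, the endpoints of a piece of width $2^j$ do not reveal the slope to a precision much finer than $2^{-j}$.

\begin{lemma}\label{lem:entropy}
There is an absolute constant $k\in\mathbb{N}$ such that $\sum_{j=m+2}^{J}\Ent(S_{j+k}\mid Y,W_j)\ge4J$.
\end{lemma}

\begin{proof}
For $0\le i\le2J$, put $\Phi_i=\Ent(Y,S_i)-i$. The pair $(Y,S_i)$ takes $O(n2^i)$ values, so $\Phi_i\le\log n+O(1)$. The affine map $(\beta_1,\beta_2)\mapsto(P(x)/n,P'(x))$ has bounded coefficients and determinant $(x/n-1/4)^2/100\ge1/1600$. A value of $(Y,S_i)$ thus confines $(\beta_1,\beta_2)$ to a parallelogram with sides $O(\mu)$ and $O(2^{-i})$. As $\mu\le2^{-i}$, this parallelogram contains $O(2^{-i}/\mu)$ of the at least $\mu^{-2}$ parameter pairs. So every value has probability $O(\mu2^{-i})$, and $\Phi_i\ge\log n-m-O(1)$. Hence any two of the $\Phi_i$ differ by $O(m+1)$.

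We have $W_j=2^jS+O(H)$ for $j\le J$. Given $S_{j-m}$, the integer $W_j$ therefore takes $O(2^m)$ values. It follows that $\Ent(Y,W_j)\le\Ent(Y,S_{j-m})+m+c$ for an absolute integer constant $c\ge0$. Taking $k=c+5$, we get
\[
\Ent(S_{j+k}\mid Y,W_j)\ge\Ent(Y,S_{j+k})-\Ent(Y,W_j)\ge\Phi_{j+k}-\Phi_{j-m}+5 .
\]
The sum over $j$ telescopes to at least $5(J-m-1)-O((m+1)^2)$. This is at least $4J$, because $m=O(\log\log n)$.
\end{proof}

We now convert this uncertainty into error.

\begin{theorem}\label{thm:lower}
Every CDP has error $\Omega(\log n)$ on the $n\times n$ grid.
\end{theorem}

\begin{proof}
The \textit{oscillation} of a function on an integer interval is its maximum minus its minimum, and its \textit{midrange} is the average of the two. Let $\omega_j(x)\le4H$ be the oscillation of $F_P-P$ on $[x,x+2^j]$. For $2\le j\le J$ and real $\sigma$, let $g_j(\sigma)$ be the midrange of $F_P(t)-\sigma t$ on the last quarter of this interval, minus its midrange on the first quarter.

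The oscillation on a union of two sets is at least the average of the two oscillations plus the distance between the two midranges. On our interval, $P$ differs from its tangent at $x$ by $O(n^{-1/3})$. Therefore
\begin{equation}\label{eq:osc}
\omega_j(x)\ge\tfrac12\big(\omega_{j-2}(x)+\omega_{j-2}(x+3\cdot2^{j-2})\big)+|g_j(S)|-O(n^{-1/3}).
\end{equation}

By Lemma~\ref{lem:determined}, the function $g_j$ is determined by $(Y,W_j)$. It is continuous and decreases at rate at least $2^{j-1}$, which is the gap between the two quarters. So it has a unique zero $\sigma_0$, and $|g_j(S)|\ge2^{j-1}|S-\sigma_0|$. The integer $X=S_{j+k}-\lfloor2^{j+k}\sigma_0\rfloor$ thus satisfies $|X|\le2^{k+1}|g_j(S)|+1$. Gibbs' inequality, applied with the distribution $2^{-|z|}/3$ on $\mathbb{Z}$, gives $\Ent(X)\le\log3+\mathbb{E}|X|$. Hence
\[
\Ent(S_{j+k}\mid Y,W_j)\le\Ent(X)\le3+2^{k+1}\,\mathbb{E}|g_j(S)| .
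\]
By Lemma~\ref{lem:entropy}, $\sum_{j=m+2}^J\mathbb{E}|g_j(S)|\ge2^{-k-1}J$ for every $x$.

Let $\bar\omega_j$ be the average of $\mathbb{E}\,\omega_j(x)$ over the integers $x\in[n/2,3n/4]$. Shifting $x$ by at most $2^J$ changes such an average by $O(H2^J/n)=O(n^{-1/3})$. Averaging~\eqref{eq:osc} and adding over $j=m+2,\dots,J$, we obtain
\[
8H\ge\bar\omega_J+\bar\omega_{J-1}\ge2^{-k-1}J-o(1).\qedhere
\]
\end{proof}

\section{Higher Degrees in the Context of Our Construction}

The initial cells, the blocks and the clipping above all serve to control unbounded slopes. When the slope is bounded, ordinary rounding of midpoints is enough, and the method works in every degree.

\begin{theorem}\label{thm:degree}
Fix $k\ge1$ and $M>0$. To every polynomial $P$ of degree at most $k$ with $|P'|\le M$ on $[0,n]$, one can assign an $x$-monotone grid path within Hausdorff distance $O(\log n)$ of its graph over $[0,n]$, so that any two of the paths meet in at most $k$ components.
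\end{theorem}

\begin{proof}
By the equivalence of norms, $|P'|\le M'$ on $[0,2n]$, where $M'$ depends only on $k$ and $M$. Let $K$ be the constant belonging to $\gamma=1/(M'+k^2)$, and choose $m$ with $n<K2^m\le2n$. Round down to integers the $k+1$ Bernstein coefficients of $P(Kx)/K$ on $[0,2^m]$. Then bisect all intervals $m$ times by de Casteljau's algorithm~\cite{Farin}, replacing each average $(y+y')/2$ by $\lfloor(y+y')/2\rfloor$. Let $f_0,\dots,f_{2^m}$ be the coefficients at the endpoints of the resulting unit intervals.

For two polynomials, the initial difference sequence has $k+1$ terms, so it has $Z\le k$. For integers $y,y',z,z'$, the number $\lfloor(y+y')/2\rfloor-\lfloor(z+z')/2\rfloor$ lies between $y-z$ and $y'-z'$. Each row of de Casteljau's scheme inserts such averages and deletes the interior terms of the previous row, so it performs a cut on the difference sequence. By Lemma~\ref{lem:cut}, the final sequences have a difference with $Z\le k$.

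Compare the computed coefficients with the exact ones. An exact bisection takes convex combinations, and it at least halves the largest difference of adjacent coefficients. The roundings in one bisection add a number in $[-k/2,0]$ to each coefficient. So all errors are at most $1+km/2$, and by induction adjacent errors differ by at most $k$. It follows that $|f_t-f_{t-1}|\le M'+k^2$, so the integer sequence $f$ is $\gamma$-coarse. By Lemma~\ref{lem:draw}, the drawings $\pi(f)$, shifted left by $K$ and restricted to $0\le x\le n$, have the required properties.
\end{proof}

By Markov's inequality for polynomials, Theorem~\ref{thm:degree} with $M=k^2$ covers every polynomial of degree at most $k$ that maps $[0,n]$ into itself. For $k\ge3$ we do not know whether the bound on the slope can be removed.

\end{document}
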